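\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Ve}{V_{\mathrm{eff}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A Short Proof of the Limiting Laws of Linear Eigenvalue Statistics
for Multi-Interval Matrix Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Pastur found that, when the limiting spectrum of a unitary
invariant matrix model consists of several intervals, the variance of a
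linear eigenvalue statistic is asymptotically quasiperiodic and its limiting
laws need not be Gaussian. We give a short and complete proof of his formulas
for the variance and the Laplace transform. It consists of one elementary
estimate for a polynomial with explicit zeros, followed by an orthogonal
projection. It uses no Riemann--Hilbert analysis, loop equations or theta
functions, and the spectral edges need no separate treatment. The proof
covers any number of intervals, locally Lipschitz test functions, and
potentials that may be singular or non-analytic.
\end{abstract}

\section{Introduction}

\noindent Let $M_n$ be an $n\times n$ Hermitian random matrix with law
proportional to $\exp\{-n\mathrm{Tr}\,V(M_n)\}dM_n$, and let
\[
\cN_n[\varphi]=\mathrm{Tr}\,\varphi(M_n)
\]
be the linear statistic of its eigenvalues with test function $\varphi$.
These statistics obey a law of large numbers: $n^{-1}\cN_n[\varphi]$ tends to
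$\int\varphi\,dN$, where $N$ is the equilibrium measure of $V$. Their
fluctuations are of order one, and the nature of the fluctuations depends on
the number $q$ of intervals (bands) in the support
\begin{equation}\label{sigma}
\sigma=\operatorname{supp}N=\bigcup_{l=1}^q[a_l,b_l],\qquad
a_1<b_1<\dots<a_q<b_q .
\end{equation}
For $q=1$ they are asymptotically Gaussian \cite{Jo}. For $q\ge2$ the charges
\[
\beta=(\beta_1,\dots,\beta_{q-1}),\qquad \beta_l=N([a_{l+1},\infty)),
\]
produce oscillations in $n$, which were explained heuristically in
\cite{BDE}. The main result of Pastur \cite{Pa} is the following. If
$n\to\infty$ along a sequence on which $n\beta\to x$ in
$\T^{q-1}=\R^{q-1}/\Z^{q-1}$, then
\begin{align}
\Var\,\cN_n[\varphi]&\to\cV_\varphi(x),\label{main1}\\
\log\mathbf{E}\,e^{-(\cN_n[\varphi]-\mathbf{E}\cN_n[\varphi])}
&\to\int_0^1(1-s)\,\cV_\varphi(x+s\dot\beta[\varphi])\,ds.\label{main2}
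\end{align}
Here $\cV_\varphi$ is a continuous function on the torus, quadratic in
$\varphi$, and $\dot\beta[\varphi]$ is the derivative of $\beta$ with respect
to $V$ in the direction $\varphi$. The shift $s\dot\beta[\varphi]$ is
responsible for the failure of the Central Limit Theorem.

The argument outlined in \cite{Pa} assumes that $V$ is real analytic and
regular, and rests on the asymptotics of orthogonal polynomials of Deift et
al.\ \cite{DKMVZ}. Complete proofs have since been given in two ways.
Shcherbina \cite{Sh} and Borot and Guionnet \cite{BG} combine large deviation
bounds, loop equations and expansions of partition functions. Charlier, Fahs,
Webb and Wong \cite{CFWW} need only a few pages once the steepest descent
analysis of the Riemann--Hilbert problem is in place, but that analysis
involves a theta-function parametrix and local parametrices at the edges.
Breuer and Duits \cite{BD} reduce such questions to the asymptotics of the
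recurrence coefficients, which must then be supplied, and Bekerman, Lebl\'e
and Serfaty \cite{BLS} treat test functions with a Gaussian limit.

In this paper we prove (\ref{main1}) and (\ref{main2}) directly. The variance
involves only two orthonormal functions, and it is enough to know them up to
$o(1)$ in $L^2(\R)$. At this precision they can be found without any
information on their behavior at the edges. We cut $\sigma$ into $n$
intervals of equal mass and place a zero in each. The resulting weighted
polynomial is bounded and is asymptotically a cosine. Its first variations
with respect to the mass distribution fill out a Hardy space, so the two
orthonormal functions correspond to two orthonormal vectors of that space.
Finally, the Hardy space depends on $n$ and on a perturbation $s\varphi/n$ of
the potential only through $n\beta+s\dot\beta[\varphi]$. Apart from textbook
formulas for orthogonal polynomial ensembles, we use only the $L^2$ theory of
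Cauchy integrals and the solvability of the Dirichlet problem.

The ingredients have a history. The use of an extremal function in a Hardy
space is due to Widom \cite{Wi}, who treated weights independent of $n$; see
also Peherstorfer and Yuditskii \cite{PY}. Placing zeros at the centers of
mass of intervals of equal mass is a device of Totik \cite{To}. He obtained
Szeg\H{o} asymptotics for varying weights on one interval, and these were
recently extended by Denisov and Yattselev \cite{DY}. Komlov and Suetin
\cite{KS} obtained Widom's formula for the leading coefficient for varying
weights on several intervals with hard edges. The passage from the variance
to the Laplace transform is taken from \cite{Pa}. What we add is the way of
joining the ideas of Widom and Totik in Lemma \ref{l:zeros} and Proposition
\ref{p:psi}. The longer proofs give further information that we do not pursue:
error bounds, the $O(1)$ term of the mean, expressions through theta functions
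and, in \cite{Sh,BG}, other symmetry classes.

Section 2 constructs $\cV_\varphi$ and proves (\ref{main1}) (Theorem
\ref{t:var}). Section 3 proves (\ref{main2}) (Theorem \ref{t:lap}) and shows
that the limit is Gaussian exactly when $\dot\beta[\varphi]=0$ (Theorem
\ref{t:gauss}). We define $\dot\beta$ as a flux, and the Appendix checks that
this agrees with the definition in \cite{Pa}.

\section{The variance of a linear statistic}

\subsection{Generalities}

\noindent We write $C,c$ for positive constants independent of $n$, and
$X\asymp Y$ if $cY\le X\le CY$. For a signed measure $m$ we put
$U_m(z)=\int\log|z-t|\,m(dt)$.

Let $V$ be continuous, with
$\liminf_{|\lambda|\to\infty}V(\lambda)/\log|\lambda|>2$. The equilibrium
measure $N$ is the compactly supported probability measure for which
$\Ve=V-2U_N$ is constant on $\sigma=\operatorname{supp}N$ and is not smaller
elsewhere \cite{ST}. Adding a constant to $V$, we arrange that $\Ve=0$ on
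$\sigma$. We assume throughout:
\begin{itemize}
\item[(C1)] $\sigma$ has the form (\ref{sigma}), $N$ has a density $\rho$
continuous on $\sigma$, and $\rho^2\asymp|S|$ on $\sigma$ for some polynomial
$S\ne0$;
\item[(C2)] $\Ve>0$ almost everywhere outside $\sigma$.
\end{itemize}
The regular potentials of \cite{Pa} satisfy these conditions by definition,
with $S$ equal to $R(\lambda)=\prod_l(\lambda-a_l)(\lambda-b_l)$. So does every
real analytic $V$ with $V/\log|\lambda|\to\infty$, regular or not. Indeed,
$\sigma$ is then a finite union of intervals, $\rho^2$ agrees on $\sigma$ with
a real analytic function, and $\Ve$ has finitely many zeros outside $\sigma$
\cite{DKM,DKMVZ}.

Let $\sigma^\circ$ be the set of interior points of $\sigma$ where $\rho>0$;
it omits finitely many points of $\sigma$. The growth condition gives
$|V|\le C(1+\Ve)$ and $e^{-V}\in L^1(\R)$. Hence, by (C2) and dominated
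convergence,
\begin{equation}\label{tail}
\int_{\R\setminus\sigma}e^{B|V|-n\Ve}\,d\lambda\to0
\quad\text{for every constant }B.
\end{equation}

To prepare for (\ref{main2}) we allow the potential to be $V+f_n/n$, where the
$f_n$ are real and continuous and
\begin{equation}\label{fn}
|f_n|\le C(1+|V|)\ \text{ on }\R,\qquad f_n\to f\ \text{ uniformly on }\sigma.
\end{equation}
Let $p_j=\kappa_j\lambda^j+\cdots$, with $\kappa_j>0$ and $j\le n$, be the
orthonormal polynomials for the weight $w_n=e^{-nV-f_n}$; they exist for large
$n$. Put $\psi_j=p_j\sqrt{w_n}$ and $r_n=\kappa_{n-1}/\kappa_n$. The
eigenvalues form a determinantal process with the projection kernel
$K_n(\lambda_1,\lambda_2)=\sum_{j<n}\psi_j(\lambda_1)\psi_j(\lambda_2)$, so for
real $\varphi$ (see \cite{PS})
\begin{equation}\label{varK}
\Var_{V+f_n/n}\,\cN_n[\varphi]
=\frac12\iint(\Delta\varphi)^2K_n^2\,d\lambda_1d\lambda_2
\le2\int\varphi^2(\lambda)K_n(\lambda,\lambda)\,d\lambda .
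\end{equation}
Here $\Delta\varphi=\varphi(\lambda_1)-\varphi(\lambda_2)$, and similarly
$\Delta\lambda=\lambda_1-\lambda_2$. By the Christoffel--Darboux formula the
variance equals
\begin{equation}\label{varCD}
r_n^2\iint\Big(\frac{\Delta\varphi}{\Delta\lambda}\Big)^2
\Big[\psi_n^2(\lambda_1)\psi_{n-1}^2(\lambda_2)
-(\psi_n\psi_{n-1})(\lambda_1)\,(\psi_n\psi_{n-1})(\lambda_2)\Big]
d\lambda_1d\lambda_2 .
\end{equation}

\subsection{The limiting quantities}

\noindent Let $\Omega=\overline{\mathbb{C}}\setminus\sigma$, and let $\cH_0$
be the real vector space of the functions
\begin{equation}\label{cauchy}
h(z)=h(\infty)+\int_\sigma\frac{g(t)\,dt}{z-t},\qquad
h(\infty)\in\R,\quad g\in L^2(\sigma)\text{ real}.
\end{equation}
Write $h_+(\lambda)=h(\lambda+i0)$. We recall two standard facts \cite{Ga}.
First, $\Im h_+=-\pi g$, and the $L^2$ boundedness of the Hilbert transform
gives
\begin{equation}\label{norm}
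\|h_+\|_{L^2(\sigma)}\asymp|h(\infty)|+\|g\|_{L^2(\sigma)} .
\end{equation}
Second, $\cH_0$ consists of the functions holomorphic in $\Omega$ that are
symmetric, $h(\bar z)=\overline{h(z)}$, and for which $h-h(\infty)$ lies in the
Hardy class $H^2$ of the upper half-plane. In particular, $\cH_0$ contains the
bounded symmetric holomorphic functions on $\Omega$ and is invariant under
multiplication by them.

For $k=0,-1,-2$ let $\cH_k$ be the subspace where $h=O(z^k)$ at infinity, and
for $h\in\cH_k$ put $\ell_k(h)=\lim_{z\to\infty}z^{-k}h(z)$. By (\ref{norm}),
each real $v\in C(\sigma)$ defines a Hilbert space structure
\[
\langle h,\tilde h\rangle_v=\int_\sigma\Re\big(h_+\overline{\tilde h_+}\big)
e^{-v}\,d\lambda ,
\]
in which the $\ell_k$ are continuous. For $k=0,-1$ let $u_k=u_k^v$ be the unit
vector of $\cH_k$ orthogonal to $\cH_{k-1}$ with $\ell_k(u_k)>0$. Then
\begin{equation}\label{riesz}
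\langle h,u_k\rangle_v=\ell_k(h)/\ell_k(u_k),\qquad h\in\cH_k .
\end{equation}
Thus $u_k^v$ is the normalized Riesz representative of a fixed functional, and
so depends continuously on $v\in C(\sigma)$. Define
\begin{equation}\label{Re}
\cR=\frac{\ell_{-1}(u_{-1})}{\ell_0(u_0)},\qquad
e_{jk}=e^{-v}\Re\big(u_{j,+}\overline{u_{k,+}}\big)\in L^1(\sigma),
\qquad j,k\in\{0,-1\}.
\end{equation}

Next let $\hat v$ be the continuous function on $\overline{\mathbb{C}}$ that is
harmonic in $\Omega$ and equals $v$ on $\sigma$. Let $\Gamma_l\subset\Omega$ be
a circle enclosing the bands $l+1,\dots,q$ and no others, with outer normal
$\nu$. We set
\begin{equation}\label{flux}
\dot\beta_l[v]=\frac1{4\pi}\oint_{\Gamma_l}\partial_\nu\hat v\,|dz|,
\qquad l=1,\dots,q-1 .
\end{equation}
If $\mu$ is a signed measure on $\sigma$ with total mass zero and continuous
potential, then $U_\mu$ is its own harmonic extension, and Gauss' theorem gives
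\begin{equation}\label{gauss}
\dot\beta_l[2U_\mu]=\mu([a_{l+1},\infty)).
\end{equation}
For each $l$ fix a probability measure $\eta_l$ with a smooth density compactly
supported in $\sigma^\circ\cap(a_l,b_l)$. For $x\in\R^{q-1}$ put
$\mu_x=\sum_lx_l(\eta_{l+1}-\eta_l)$, so that $\dot\beta[2U_{\mu_x}]=x$.

\begin{lemma}\label{l:gauge}
The quantities (\ref{Re}) depend on $v$ only through the point
$x=\dot\beta[v]$ of $\T^{q-1}$, and they are continuous in $x$.
\end{lemma}

\begin{proof}
Let $v=v_1-v_2$ and $\dot\beta[v]\in\Z^{q-1}$. The periods of the harmonic
conjugate of $\hat v/2$ are the numbers $2\pi\dot\beta_l[v]$. So there is a
single-valued holomorphic $h$ on $\Omega$ with $|h|^2=e^{\hat v}$ and
$h(\infty)>0$. It is symmetric, and $h$ and $1/h$ are bounded. Multiplication
by $h$ therefore maps $\cH_k$ onto itself and carries
$\langle\cdot,\cdot\rangle_{v_2}$ to $\langle\cdot,\cdot\rangle_{v_1}$. Hence
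$u_k^{v_1}=hu_k^{v_2}$, and (\ref{Re}) is unchanged. Continuity follows by
taking $v=2U_{\mu_x}$.
\end{proof}

We may now write $\cR(x)$ and $e_{jk}(\lambda,x)$. For Lipschitz $\varphi$ on
$\sigma$ we define a continuous function on $\T^{q-1}$ by
\begin{multline}\label{V}
\cV_\varphi(x)=\cR^2(x)\int_\sigma\!\int_\sigma
\Big(\frac{\Delta\varphi}{\Delta\lambda}\Big)^2
\Big[e_{00}(\lambda_1,x)e_{-1,-1}(\lambda_2,x)\\
-e_{0,-1}(\lambda_1,x)e_{0,-1}(\lambda_2,x)\Big]d\lambda_1d\lambda_2 .
\end{multline}
This is the formula of \cite{Pa}. There $\cR$ and $e_{jk}$ arise as the limit
of $r_n$ and the weak limit of $\psi_{n+j}\psi_{n+k}$. Proposition \ref{p:psi}
will show that our quantities are these same limits.

\subsection{Polynomials with explicit zeros}

\noindent The following lemma is the only estimate in the proof.

\begin{lemma}\label{l:zeros}
Let $\mu_n$ be signed measures of total mass zero, with uniformly bounded
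densities supported in a fixed compact subset of $\sigma^\circ$. Suppose that
$m_n=nN+\mu_n$ gives integer mass to each band, and put
$\theta_n(\lambda)=\pi m_n([\lambda,\infty))$. Then for large $n$ there are
real monic polynomials $Q_n$ of degree $n$ such that
\begin{gather}
|Q_n|\le Ce^{U_{m_n}}\quad\text{on }\R,\label{Q1}\\
Q_n(\lambda)e^{-U_{m_n}(\lambda)}-2\cos\theta_n(\lambda)\to0
\quad\text{for each }\lambda\in\sigma^\circ.\label{Q2}
\end{gather}
\end{lemma}

\begin{proof}
For large $n$ the density of $m_n$ lies between $n\rho/2$ and $2n\rho$. Cut
the bands into intervals $I_1,\dots,I_n$ of unit $m_n$-mass, numbered from
right to left. Put $\xi_j=\int_{I_j}t\,m_n(dt)$ and
$Q_n(\lambda)=\prod_j(\lambda-\xi_j)$. Then
\[
\log|Q_n(\lambda)|-U_{m_n}(\lambda)=\sum_jd_j,\qquad
d_j=\log|\lambda-\xi_j|-\int_{I_j}\log|\lambda-t|\,m_n(dt).
\]

\emph{The bound (\ref{Q1}).} Let $d=\deg S$. For intervals $I\subset J$ we have
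\[
\int_I|S|^{1/2}\asymp|I|\max_I|S|^{1/2},\qquad
\max_J|S|\le C(|J|/|I|)^d\max_I|S|.
\]
To see this, rescale $I$ to $[0,1]$ and use the compactness of the unit sphere
in the space of polynomials of degree at most $d$. So by (C1), for
$I\subset J$ within a band and $A=1+d/2$,
\begin{equation}\label{mass}
m_n(I)\asymp n|I|\max_I\rho,\qquad
c\Big(\frac{|I|}{|J|}\Big)^{A}\le\frac{m_n(I)}{m_n(J)}\le C\frac{|I|}{|J|}.
\end{equation}

Put $D_j=\max_{t\in I_j}|\lambda-t|$ and $\delta_j=|I_j|/D_j\le2$. If
$\delta_j\le1/2$, expand $\log|\lambda-t|$ about $\xi_j$. The linear term
integrates to zero, and we get $0\le d_j\le2\delta_j^2$. If $\delta_j>1/2$,
then $|\lambda-\xi_j|\le2|I_j|$, while by (\ref{mass}) the density of $m_n$ on
$I_j$ is at most $C/|I_j|$. Hence
\[
d_j\le\log2+\frac{C}{|I_j|}\int_\R\log^+\frac{|I_j|}{|\lambda-t|}\,dt\le C .
\]
In both cases $d_j\le C\delta_j^2$.

We bound $\sum\delta_j^2$ over the intervals of one band. Moving $\lambda$ to
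the nearest point of the band can only increase $\delta_j$, so suppose that
$\lambda\in I_{j_0}$ lies in the band. For an integer $k\ge1$ consider the
block of those $I_j$ in the band for which $k\le j-j_0<2k$. Let $J$ be the
convex hull of $\lambda$ and the block, so that $k\le m_n(J)\le2k$. The convex
hull of $\lambda$ and one $I_j$ of the block has length $D_j$ and mass at least
$k$. Thus (\ref{mass}) gives $D_j\ge c|J|$ and $|I_j|\le Ck^{-1/A}|J|$. The sum
over the block is therefore at most
\[
Ck^{-1/A}\sum_j|I_j|/|J|\le Ck^{-1/A}.
\]
The same holds for $j<j_0$. Taking $k=K,2K,4K,\dots$, we obtain within the band
\begin{equation}\label{sum}
\sum_{|j-j_0|\ge K}\delta_j^2\le CK^{-1/A}.
\end{equation}
With $K=1$ this proves (\ref{Q1}).

\emph{The limit (\ref{Q2}).} Fix $\lambda\in\sigma^\circ$ and a large $K$.
Write $\theta_n(\lambda)/\pi=p+\tau$ with $p\in\Z$ and $0\le\tau<1$. Call the
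indices $p-K<j\le p+K$ central. The other indices of the band of $\lambda$
contribute $O(K^{-1/A})$ to $\sum|d_j|$, by (\ref{sum}). The other bands
contribute $O(\max_j|I_j|)=o(1)$. Exactly $p-K$ of the non-central factors
$\lambda-\xi_j$ are negative.

On the central intervals the density of $m_n$ is $n\rho(\lambda)(1+o(1))$. So
the point $t$ with $m_n([t,\infty))=p+y$, $|y|\le K$, satisfies
$n\rho(\lambda)(\lambda-t)=(y-\tau)(1+o(1))$. Since $d_j$ is invariant under
dilations, the central factors contribute to $Q_ne^{-U_{m_n}}$ the amount
\[
\prod_{i=1}^K\Big(\tau^2-\big(i-\tfrac12\big)^2\Big)\cdot
\exp\Big\{-\int_{-K}^K\log|y-\tau|\,dy\Big\}+o(1).
\]
As $K\to\infty$, the exponential is $(e/K)^{2K}(1+o(1))$. By Stirling's formula
and Euler's product for the cosine, the product is
$(-1)^K(K/e)^{2K}(2\cos\pi\tau+o(1))$. Both hold uniformly in $\tau$. Since
$(-1)^{p-K}(-1)^K\cos\pi\tau=\cos\theta_n(\lambda)$, we obtain (\ref{Q2}) on
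letting $n\to\infty$ and then $K\to\infty$.
\end{proof}

\subsection{Asymptotics of $\psi_n$ and $\psi_{n-1}$}

\noindent From now on $n\to\infty$ along a sequence on which $n\beta\to x$ in
$\T^{q-1}$. Choose representatives $x_n\equiv n\beta$ that converge in
$\R^{q-1}$, and denote their limit again by $x$. Put
\[
m_n=nN-\mu_{x_n},\qquad \theta_n(\lambda)=\pi m_n([\lambda,\infty)),\qquad
E_n(z)=\exp\int\log(z-t)\,m_n(dt).
\]
The measure $m_n$ gives integer mass to each band. Hence $E_n$ is
single-valued, symmetric and holomorphic in $\mathbb{C}\setminus\sigma$. Its
modulus $e^{U_{m_n}}$ is continuous and positive in $\mathbb{C}$, it behaves as
$z^n$ at infinity, and $E_{n,+}=|E_n|e^{i\theta_n}$. On the real line
\begin{equation}\label{Ew}
|E_n|^2w_n=e^{-n\Ve-v_n},\qquad v_n=f_n+2U_{\mu_{x_n}} .
\end{equation}
Here $|v_n|\le C(1+|V|)$, and $v_n\to v=f+2U_{\mu_x}$ uniformly on $\sigma$.
Note that $\dot\beta[v]=x+\dot\beta[f]$. We define uniformly bounded operators
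$T_n:\cH_0\to L^2(\R)$ by
\[
T_nh=\sqrt2\,e^{-v_n/2}\Re\big(h_+e^{i\theta_n}\big)\ \text{ on }\sigma,
\qquad T_nh=0\ \text{ outside }\sigma .
\]

\begin{proposition}\label{p:psi}
For $j,k\in\{0,-1\}$ we have $\|\psi_{n+k}-T_nu_k^v\|_{L^2(\R)}\to0$. Moreover
$r_n\to\cR(x+\dot\beta[f])$, and $T_nu_j^v\cdot T_nu_k^v$ tends to
$e_{jk}(\cdot,x+\dot\beta[f])$ weakly in $L^1(\sigma)$.
\end{proposition}

\begin{proof}
Let $\cP_i=\{p\sqrt{w_n}:p\text{ real},\ \deg p\le i\}\subset L^2(\R)$. We
establish three properties of $T_n$.

(a) \emph{An exact identity.} If $p$ is real and $\deg p\le n+k$, where
$k=0,-1,-2$, then $p/E_n$ is bounded on $\Omega$ and belongs to $\cH_k$. By
(\ref{Ew}) we have $p\sqrt{w_n}=e^{-v_n/2}p/|E_n|$ on $\sigma$. Therefore
\begin{equation}\label{adj}
\int p\sqrt{w_n}\;T_nh\,d\lambda=\sqrt2\,\langle p/E_n,h\rangle_{v_n},
\qquad h\in\cH_0.
\end{equation}

(b) \emph{$T_n$ is asymptotically isometric.} On $\sigma$,
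\[
T_nh\cdot T_n\tilde h=e^{-v_n}\Re\big(h_+\overline{\tilde h_+}\big)
+e^{-v_n}\Re\big(h_+\tilde h_+e^{2i\theta_n}\big).
\]
The phase $\theta_n$ is $\pi nN([\lambda,\infty))$ plus a uniformly convergent
term. So the last summand tends to zero weakly in $L^1$, by the
Riemann--Lebesgue lemma in the variable $N([\lambda,\infty))$. This proves the
last assertion of the proposition, and shows that $\|T_nh\|\to\|h\|_v$.

(c) \emph{If $h\in\cH_k$ and $k=0,-1$, then
$\operatorname{dist}(T_nh,\cP_{n+k})\to0$.} Take a real
$g\in C_0^\infty(\sigma^\circ)$ and consider the bounded function
\[
h(z)=\int\frac{g(t)\,dt}{z-t}=\int\log(z-t)\,g'(t)\,dt .
\]
Replacing $m_n$ by $m_n+\varepsilon g'(t)dt$ preserves the masses of the bands
and replaces $E_n$ by $E_ne^{\varepsilon h}$. Let $Q_n^\varepsilon$ be the
polynomial that Lemma \ref{l:zeros} gives for this measure. For fixed
$\varepsilon$,
\[
\big\|Q_n^\varepsilon\sqrt{w_n}-\sqrt2\,T_ne^{\varepsilon h}\big\|_{L^2(\R)}\to0 .
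\]
On $\sigma$ this follows from (\ref{Q1}), (\ref{Q2}), (\ref{Ew}) and bounded
convergence. Outside $\sigma$ it follows from (\ref{Q1}), (\ref{Ew}) and
(\ref{tail}).

The case $\varepsilon=0$ proves (c) for constants. Next,
$Q_n^\varepsilon-Q_n^0$ has degree at most $n-1$, because both polynomials are
monic. Hence $\operatorname{dist}(T_n(e^{\varepsilon h}-1),\cP_{n-1})\to0$. As
$\varepsilon\to0$, $(e^{\varepsilon h}-1)/\varepsilon\to h$ uniformly, and by
(\ref{norm}) such functions $h$ are dense in $\cH_{-1}$. Since the $T_n$ are
uniformly bounded and $\cH_0=\R+\cH_{-1}$, this proves (c).

Now consider $\Psi_n=T_nu_k^{v_n}$, which equals $T_nu_k^v+o(1)$ in $L^2$. It
is orthogonal to $\cP_{n+k-1}$ by (a), its norm tends to $1$ by (b), and it is
within $o(1)$ of $\cP_{n+k}$ by (c). Hence $\Psi_n=c_n\psi_{n+k}+o(1)$, where
$c_n=\int\psi_{n+k}\Psi_n\,d\lambda$ and $|c_n|\to1$. By (\ref{adj}) and
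(\ref{riesz}),
\[
c_n=\sqrt2\,\kappa_{n+k}\big/\ell_k(u_k^{v_n})>0 .
\]
So $c_n\to1$, which is the first assertion. It also follows that
$\kappa_{n+k}\to\ell_k(u_k^v)/\sqrt2$, which gives the limit of $r_n$.
\end{proof}

\subsection{Asymptotics of the variance}

\begin{theorem}\label{t:var}
Assume (C1), (C2) and (\ref{fn}). Let $\varphi$ be real and locally Lipschitz,
with $|\varphi|\le Ce^{C|V|}$. If $n\beta\to x$ in $\T^{q-1}$ along a sequence,
then along this sequence
\[
\Var_{V+f_n/n}\,\cN_n[\varphi]\to\cV_\varphi(x+\dot\beta[f]).
\]
In particular, $\Var_V\,\cN_n[\varphi]=\cV_\varphi(n\beta)+o(1)$ as
$n\to\infty$ through all integers.
\end{theorem}

The growth condition holds for every $C^1$ function with bounded derivative.
For complex $\varphi$ one adds the variances of the real and imaginary parts.

\begin{proof}
First let $\varphi$ be globally Lipschitz, so that
$\Delta\varphi/\Delta\lambda$ is bounded. By Proposition \ref{p:psi} we may
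replace $\psi_{n+k}$ by $T_nu_k^v$ in (\ref{varCD}), with an error $o(1)$. The
products $T_nu_j^v\cdot T_nu_k^v$ converge weakly in $L^1$ and are dominated by
a fixed integrable function. So we may pass to the limit first in $\lambda_1$
and then in $\lambda_2$, and this gives (\ref{V}).

In general write $\varphi=\varphi_1+\varphi_2$, where $\varphi_1$ is Lipschitz
with compact support and $\varphi_2$ vanishes near $\sigma$. Recall that
$K_n(\lambda,\lambda)$ is the maximum of $p^2(\lambda)w_n(\lambda)$ over real
$p$ with $\deg p<n$ and $\int p^2w_n=1$. For such $p$ we have
$\|p/E_n\|_{v_n}\le1$ by (\ref{Ew}). By (\ref{cauchy}) and (\ref{norm}),
$|p/E_n|$ is then bounded at any fixed distance from $\sigma$. Thus
\begin{equation}\label{Kout}
K_n(\lambda,\lambda)\le C_\varepsilon e^{-n\Ve(\lambda)-v_n(\lambda)},\qquad
\operatorname{dist}(\lambda,\sigma)\ge\varepsilon .
\end{equation}
By (\ref{varK}) and (\ref{tail}), the variance of $\cN_n[\varphi_2]$ tends to
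zero. The last assertion follows from the compactness of $\T^{q-1}$ and the
continuity of $\cV_\varphi$.
\end{proof}

As an example take $v=0$, which represents $x=0$. Let $|\sigma|$ be the length
of $\sigma$ and let $\gamma(z)=\prod_l((z-b_l)/(z-a_l))^{1/4}$, with
$\gamma(\infty)=1$, as in \cite{DKMVZ}. Then
\[
u_0=\frac{\gamma^{-1}+\gamma}{\sqrt{\pi|\sigma|}},\qquad
u_{-1}=\frac{\gamma^{-1}-\gamma}{\sqrt{\pi|\sigma|}},\qquad
\cR(0)=\frac{|\sigma|}4 .
\]
Indeed, these functions satisfy $\overline{u_{0,+}}=iu_{-1,+}$ on $\sigma$, so
(\ref{riesz}) follows by taking the residue at infinity. For $q=1$ and
$\sigma=[-2r,2r]$ the kernel that multiplies $(\Delta\varphi/\Delta\lambda)^2$
in (\ref{V}) becomes the familiar
\[
\frac1{4\pi^2}\,
\frac{4r^2-\lambda_1\lambda_2}{\sqrt{4r^2-\lambda_1^2}\sqrt{4r^2-\lambda_2^2}} .
\]

\section{Limiting laws}

\subsection{Asymptotics of the Laplace transform}

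\noindent Put
$F_n[\varphi]=\log\mathbf{E}_V\exp\{-\cN_n[\varphi]+\mathbf{E}_V\cN_n[\varphi]\}$.

\begin{theorem}\label{t:lap}
Assume (C1) and (C2). Let $\varphi$ be real and locally Lipschitz, with
$|\varphi|\le C(1+|V|)$. If $n\beta\to x$ in $\T^{q-1}$ along a sequence, then
along this sequence, for every real $t$,
\begin{equation}\label{F}
F_n[t\varphi]\to F[t\varphi]:=\int_0^t(t-s)\,\cV_\varphi(x+s\dot\beta[\varphi])\,ds .
\end{equation}
Consequently $\cN_n[\varphi]-\mathbf{E}_V\cN_n[\varphi]$ converges in
distribution to the law with Laplace transform $e^{F[t\varphi]}$.
\end{theorem}

For $t=1$ this is (\ref{main2}). The theorem covers the bounded $C^1$ functions
and the real analytic functions dominated by $V$ that are considered in
\cite{Pa}.\footnote{The growth condition is printed in \cite{Pa} as the
boundedness of $V/\varphi$. We read it as $\varphi=O(V)$, since an upper bound
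on $|\varphi|$ is needed for the Laplace transform to exist.}

\begin{proof}
For $s$ in a bounded interval and large $n$, the function
$s\mapsto F_n[s\varphi]$ is finite and smooth. It vanishes at $s=0$ together
with its derivative, and
\[
\frac{d^2}{ds^2}F_n[s\varphi]=\Var_{V+s\varphi/n}\,\cN_n[\varphi].
\]
Apply Theorem \ref{t:var} with $f_n=s_n\varphi$, where $s_n$ is an arbitrary
convergent sequence. It shows that the right side tends to
$\cV_\varphi(x+s\dot\beta[\varphi])$ locally uniformly in $s$. Integrating
twice gives (\ref{F}). The last assertion is the continuity theorem for Laplace
transforms.
\end{proof}

\subsection{Gaussian and non-Gaussian limits}

\noindent Non-Gaussian limits are exhibited in \cite{Pa} by computations with
elliptic functions. They can also be detected without computation, by
separating the numbers of eigenvalues in the bands from the rest of the
statistic. This separation, and the following criterion for regular potentials,
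are known from \cite{Sh,BG}.

\begin{theorem}\label{t:gauss}
The limiting law of Theorem \ref{t:lap} is Gaussian (possibly degenerate) if
and only if $\dot\beta[\varphi]=0$.
\end{theorem}

\begin{proof}
If $\dot\beta[\varphi]=0$, then $F[t\varphi]=t^2\cV_\varphi(x)/2$. Suppose that
$\dot\beta[\varphi]\ne0$ and that the law is Gaussian.

Let $\chi_l$ be a compactly supported Lipschitz function equal to $1$ near the
$l$-th band and to $0$ near the others, and consider $\chi=\sum_lc_l\chi_l$. By
Green's formula, the Dirichlet integral of $\hat\chi$ is a linear combination
of the fluxes $\dot\beta_l[\chi]$. So $\dot\beta[\chi]=0$ only if all $c_l$ are
equal. Counting dimensions, we can choose the $c_l$, not all equal, so that
$\dot\beta[\chi]=\dot\beta[\varphi]$. Put $\varphi_0=\varphi-\chi$; then
$\dot\beta[\varphi_0]=0$.

As in the previous proof, the second derivatives of $F_n[s\chi+t\varphi_0]$ in
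$s$ and in $t$ tend locally uniformly to $\cV_\chi(x+s\dot\beta[\chi])$ and
$\cV_{\varphi_0}(x+s\dot\beta[\chi])$. Neither limit depends on $t$. Hence
$F[s\chi+t\varphi_0]-F[s\chi]$ is affine in $s$ and at most quadratic in $t$,
and so is a polynomial. Setting $t=s$, we see that $F[s\chi]$ is a polynomial.
Its second derivative is bounded, so the limiting law for $\chi$ is Gaussian,
with variance $\cV_\chi(x)$.

On the other hand, the variables $\cN_n[\chi_l]$ have bounded variances. By
(\ref{Kout}) and (\ref{tail}) they are integers with probability tending to
$1$. Along a subsequence, the centered vector with these components therefore
converges in distribution to a vector supported on a translate of $\Z^q$. So
the limiting law for $\chi$ is discrete, and this forces $\cV_\chi(x)=0$.

To see that this is impossible, put $y_i=u_{0,+}(\lambda_i)$ and
$z_i=u_{-1,+}(\lambda_i)$. After symmetrization in $\lambda_1,\lambda_2$, the
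square bracket in (\ref{V}) equals
\[
\tfrac14e^{-v(\lambda_1)-v(\lambda_2)}
\big(|y_1z_2-z_1y_2|^2+|y_1\bar z_2-z_1\bar y_2|^2\big).
\]
By the uniqueness theorem for $H^2$ \cite{Ga}, a nontrivial complex linear
combination of $u_0$ and $u_{-1}$ has nonzero boundary values almost
everywhere. So this expression is positive almost everywhere. Since the $c_l$
are not all equal, $\cV_\chi(x)>0$, a contradiction.
\end{proof}

In particular, the Central Limit Theorem holds when $q=1$. If
$\dot\beta[\varphi]\ne0$, then by (\ref{F}) the function $\cV_\varphi$ is not
constant. The variance then has no limit when $1,\beta_1,\dots,\beta_{q-1}$ are
rationally independent.

The criterion is easy to apply to the main examples of \cite{Pa}. Let
$N_\sigma$ be the equilibrium measure of the set $\sigma$ without external
field. On $\sigma$ we have $V=2U_{N-N_\sigma}+\mathrm{const}$. By
(\ref{gauss}), the statistic $\mathrm{Tr}\,V(M_n)$ is asymptotically Gaussian
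exactly when $N$ and $N_\sigma$ give the same masses to the bands. For $q=2$,
formula (\ref{q2}) below shows that $\mathrm{Tr}\,M_n$ is never asymptotically
Gaussian (we assume $|\lambda|\le C(1+|V|)$). It also shows that even test
functions have Gaussian limits when $\sigma$ is symmetric.

\appendix
\section{Appendix: the flux as a variational derivative}

\noindent This appendix only reconciles two definitions and is not used in the
proofs of the theorems. In \cite{Pa}, $\dot\beta[\varphi]$ is the derivative at
$\varepsilon=0$ of the charges $\beta(\varepsilon)$ of the potential
$V+\varepsilon\varphi$, for regular $V$ and real analytic $\varphi$. In that
setting the equilibrium measure $N_\varepsilon$ of $V+\varepsilon\varphi$ is
supported, for small $\varepsilon$, on a union $\sigma_\varepsilon$ of $q$
intervals whose endpoints tend to those of $\sigma$ \cite{KM}. We deduce that
the derivative equals (\ref{flux}).

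Changing the sign of $\varphi$ if necessary, take $\varepsilon>0$. Let
$L_\varepsilon$ be the value of $V+\varepsilon\varphi-2U_{N_\varepsilon}$ on
$\sigma_\varepsilon$, and put
\[
G_\varepsilon=(2U_{N_\varepsilon}+L_\varepsilon-2U_N)/\varepsilon .
\]
This function is continuous on $\overline{\mathbb{C}}$, subharmonic outside
$\sigma$ and superharmonic outside $\sigma_\varepsilon$. The two equilibrium
conditions give $G_\varepsilon\le\varphi$ on $\sigma$ and
$G_\varepsilon\ge\varphi$ on $\sigma_\varepsilon$. By the maximum principle,
\[
\hat\varphi_\varepsilon\le G_\varepsilon\le\hat\varphi,
\]
where $\hat\varphi_\varepsilon$ is the harmonic extension of $\varphi$ from
$\sigma_\varepsilon$. Since the endpoints converge,
$\hat\varphi_\varepsilon\to\hat\varphi$ locally uniformly in $\Omega$. Hence
the flux of $G_\varepsilon$ through $\Gamma_l$, which is
$4\pi(\beta_l(\varepsilon)-\beta_l)/\varepsilon$, tends to that of
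$\hat\varphi$. This proves the claim.

For $q=2$ put $I=\int_{b_1}^{a_2}|R|^{-1/2}d\lambda$. The harmonic measure of
the right band is $I^{-1}\big|\Re\int_{b_1}^zR^{-1/2}d\zeta\big|$. Green's
identity for this function and $\hat\varphi$ turns (\ref{flux}) into
\begin{equation}\label{q2}
\dot\beta_1[\varphi]=\frac1{2\pi I}
\Big(\int_{a_1}^{b_1}-\int_{a_2}^{b_2}\Big)
\frac{\varphi(\lambda)\,d\lambda}{\sqrt{|R(\lambda)|}} .
\end{equation}
This vanishes on constants, and is therefore negative for every strictly
increasing $\varphi$.

\end{document}
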